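\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathbf G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Periodic points and the Tate--Voloch property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynamical form of the Tate--Voloch conjecture, known for lifts of Frobenius, says that periodic points cannot come $p$-adically close to a subvariety without lying on it. We show that it is false for general endomorphisms of projective space with good reduction; one endomorphism of $\PP^2_\Z$ violates it at every prime. For an invariant hypersurface on which the map lifts Frobenius, we decide exactly when it holds: a certain monodromy group, acting on the open unit disc, has to be virtually abelian. We deduce that failure is generic among maps of degree at least $4$ with such an invariant hyperplane, and that there is no lower bound for the distance in terms of the period.
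\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how closely the periodic points of a $p$-adic dynamical system can approach a subvariety.

Throughout, $K$ is a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F_q$. We write $C$ for a completed algebraic closure of $K$, with $|p|=p^{-1}$, and $k$ for its residue field. Let $X$ be a proper $\OO$-scheme and $Y\subset X$ a closed subscheme. For $P\in X(C)=X(\OO_C)$, the distance $d(P,Y)$ is the maximum of $|f(P)|$, as $f$ runs through generators of the ideal of $Y$ near the specialization of $P$. It vanishes if and only if $P\in Y(C)$.

\begin{definition}
Let $F$ be an endomorphism of $X$ over $\OO$. The pair $(F,Y)$ has the Tate--Voloch property if there is some $c>0$ such that every periodic point $P\in X(C)$ of $F$ satisfies $P\in Y(C)$ or $d(P,Y)\geq c$.
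\end{definition}

Tate and Voloch, \cite{TV}, conjectured the corresponding statement for torsion points of semiabelian varieties, and proved it for tori. Scanlon, \cite{Scanlon}, proved it for semiabelian varieties defined over $\overline{\Q}_p$. The dynamical version goes back to Buium, \cite{Buium}, who treated lifts of Frobenius. Xie, \cite{Xie}, used perfectoid spaces to show that $(F,Y)$ has the Tate--Voloch property for every $Y$ whenever $F$ is a lift of Frobenius on $\PP^N$.

One would like to know whether this holds for all endomorphisms of $\PP^N$ of degree at least $2$ with good reduction. (We do not attribute such a conjecture to the authors above.) Some hypothesis on the reduction is needed, as repelling periodic points can accumulate. With good reduction, however, the map is nonexpanding, and for the power maps the answer is positive by \cite{TV}. We know of no earlier counterexample. Our first result is that the answer is negative, already for a line in the plane.

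\begin{theorem}\label{thm:example}
The map
\[
F(x,y)=(x^4,\ y+y^2+xy^3+y^4)
\]
extends to an endomorphism of $\PP^2_\Z$. Let $L$ be the line $y=0$. For every prime $p$ and every positive multiple $n$ of $p$, there is a point $P\in \PP^2(\overline{\Q}_p)$ of exact period $n$ with $d(P,L)=|n|$. In particular, $(F,L)$ does not have the Tate--Voloch property at any prime.
\end{theorem}

The proof is a short computation. The rest of the paper explains the phenomenon, in the situation closest to the known positive results: we ask that $F$ lifts Frobenius on $Y$, but impose nothing in the normal direction.

\begin{definition}\label{def:frobdiv}
Let $X$ be smooth and proper over $\OO$ of relative dimension at least $2$, and let $F$ be an endomorphism of $X$ such that each $F^n$, $n\geq 1$, has only finitely many fixed points in $X(C)$. A Frobenius divisor is a divisor $Y\subset X$, smooth over $\OO$ with connected special fibre $Y_0$, such that $F(Y)\subset Y$ and $F$ induces the $q$-Frobenius on $Y_0$.

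If $y$ is a local equation of $Y$, then $F^\ast y=uy$ for some $u$. The neutral locus is the open subset $U\subset Y_0$ on which $u$ is invertible.
\end{definition}

The finiteness condition holds for all endomorphisms of $\PP^N$ of degree at least $2$. If $U$ is empty, the Tate--Voloch property is immediate, cf.~Lemma~\ref{lem:attracting}. Otherwise, we construct a continuous homomorphism from $\pi_1(U)$ to the profinite group
\[
\A=\{a_1y+a_2y^2+\ldots\in \OO[[y]]\mid a_1\in \OO^\times\}\ ,
\]
whose group law is composition. Its image $\Gamma\subset \A$ is the monodromy group of $(F,Y)$.

\begin{theorem}\label{thm:criterion}
Let $Y$ be a Frobenius divisor with nonempty neutral locus. Then $(F,Y)$ has the Tate--Voloch property if and only if $\Gamma$ has an open abelian subgroup.
\end{theorem}

This is proved in Section~\ref{sec:monodromy}. The condition is very restrictive. To make this precise, fix $N\geq 2$ and coordinates $X_0,\ldots,X_N$ on $\PP^N$, and let $H=\{X_N=0\}$. Let $\mathcal P$ be the set of tuples of homogeneous polynomials $F_0,\ldots,F_{N-1}$ of degree $q$ and $G$ of degree $q-1$ over $\OO$ such that
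\[
F_i\equiv X_i^q\ ,\quad G\not\equiv 0 \mod (\varpi,X_N)\ ,
\]
and such that $F=[F_0:\ldots:F_{N-1}:X_NG]$ is an endomorphism of $\PP^N_\OO$. This is a nonempty compact open subset of a finite free $\OO$-module. For each such $F$, the hyperplane $H$ is a Frobenius divisor with nonempty neutral locus.

\begin{theorem}\label{thm:generic}
Assume that $q\geq 4$. The set of $F\in \mathcal P$ for which $(F,H)$ does not have the Tate--Voloch property is open and dense in $\mathcal P$.
\end{theorem}

In Theorem~\ref{thm:example}, the distance is at least the inverse of the period, so one might still hope for a weaker estimate that depends on the period. There is no general estimate of this kind.

\begin{theorem}\label{thm:rate}
Assume that $q\geq 3$ and $\OO=W(\F_q)$. For $s\in \OO$, consider the endomorphism of $\PP^2_\OO$ given by
\[
F_s(x,y)=(x^q,\ y+(s+x)y^2+y^q)\ .
\]
Let $\psi:\Z_{>0}\to \mathbb R_{>0}$ be any function. For all $s$ in a dense $G_\delta$ subset of $\OO$, there are infinitely many $n$ for which $F_s$ has a point $P$ of exact period $n$ with $0<d(P,L)<\psi(n)$.
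\end{theorem}

These two theorems are proved in Sections~\ref{sec:generic} and~\ref{sec:rate}. We stress that none of our results bears on the original conjecture for semiabelian varieties.

Let us outline the proof of Theorem~\ref{thm:criterion}. We complete $X$ along $U$ and pass to the inverse limit along $F$. For lifts of Frobenius, this limit is the perfectoid space used in \cite{Xie}. In our case it is perfect only in the direction of $Y$, and it turns out to be a family of open discs over the Witt vectors of the perfection of $U$. Thus $F$ becomes a skew product over Frobenius. After a profinite \'etale cover of $U$, the discs have an $F$-invariant coordinate. This is a nonlinear form of Katz's description of unit root $F$-crystals by representations of the fundamental group, \cite[Section 4.1]{Katz}, and like that description it comes from the Lang torsor, \cite{Lang}. The periodic points near $Y$ are now the fixed points of the Frobenius elements of $\Gamma$, and these elements are dense by Chebotarev's theorem. What remains is a question about closed subgroups of $\A$, which is close to Lubin's study of commuting power series, \cite{Lubin}.

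\section{An example over the integers}

In this section, we prove Theorem~\ref{thm:example}. Nothing later depends on it.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In homogeneous coordinates, $F$ is
\[
[X:Y:Z]\mapsto [X^4:YZ^3+Y^2Z^2+XY^3+Y^4:Z^4]\ .
\]
These forms have no common zero over any field, so $F$ is an endomorphism of $\PP^2_\Z$.

By Zsigmondy's theorem, \cite{Zsigmondy}, for every $n\geq 2$ there is a prime $\ell$ such that $4$ has order $n$ modulo $\ell$. The primitive $\ell$-th roots of unity then fall into cycles of length $n$ under $x\mapsto x^4$. Their total sum is $-1$, so there is one of them, $\zeta$, for which
\[
S=\zeta+\zeta^4+\ldots+\zeta^{4^{n-1}}
\]
is a $p$-adic unit.

Write $F^n(\zeta,y)=(\zeta,R(y))$, with $R\in \Z_p[\zeta][y]$. Substituting $y+ay^2+by^3+\ldots$ into $y+y^2+xy^3+y^4$ gives $y+(a+1)y^2+(b+2a+x)y^3+\ldots$. By induction,
\[
R(y)-y=y^2\bigl(n+(S+n(n-1))y+\ldots\bigr)\ .
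\]
As $p$ divides $n$, the coefficient $S+n(n-1)$ is a unit. By Hensel's lemma, the polynomial in parentheses has a root $t$ with $|t|=|n|$. The point $P=(\zeta,t)$ is fixed by $F^n$, it has exact period $n$ because $\zeta$ does, and $d(P,L)=|n|$.
\end{proof}

\section{Automorphisms of the open disc}

In this section, we determine the closed subgroups of $\A$ whose elements of infinite order have no small nonzero fixed points.

Any series $a_1y+a_2y^2+\ldots\in \OO_C[[y]]$ with $|a_1|=1$ acts as a bijective isometry on the open unit disc of $C$. For $0\neq f=\sum f_iy^i\in \OO_C[[y]]$ and $0<r<1$, let $\nu_r(f)$ be the number of zeroes of $f$ in the disc $|y|\leq r$, counted with multiplicity. By the theory of Newton polygons, this is the largest index $i$ at which $|f_i|r^i$ is maximal. In particular, it is finite.

\begin{lemma}\label{lem:zeroes}
If $f^{(j)}\in \OO_C[[y]]$ converges coefficientwise to $f\neq 0$, then $\nu_r(f^{(j)})=\nu_r(f)$ for all large $j$.
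\end{lemma}

\begin{proof}
As all coefficients are bounded and $r<1$, we have
\[
\max_i |f^{(j)}_i-f_i|r^i<\max_i|f_i|r^i
\]
for all large $j$. The maximum is then attained at the same indices for $f^{(j)}$ and for $f$.
\end{proof}

Let $\A^\circ\subset \A$ be the open normal subgroup of all $\gamma$ with $\gamma'(0)\in 1+p^2\OO$, and let $\Delta=\{t\in C\mid |t|\leq |p|^2\}$. The following lemma is standard.

\begin{lemma}\label{lem:periodicfixed}
Let $\alpha\in \A^\circ$. Every periodic point of $\alpha$ in $\Delta$ is fixed. In particular, $\A^\circ$ is torsion-free.
\end{lemma}

\begin{proof}
Suppose not. Replacing $\alpha$ by a power, we get a point $t\in \Delta$ whose exact period is a prime $\ell$. Let $t_j=\alpha^j(t)$ and $\delta=t_1-t_0$, so that $|t_j-t_0|\leq |\delta|$ for all $j$. The function $\alpha(y)-y$ is $|p|^2$-Lipschitz on $\Delta$, and hence
\[
|(t_{j+1}-t_j)-\delta|\leq |p|^2|\delta|\ .
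\]
Summing over $0\leq j<\ell$ gives $|\ell\delta|\leq |p|^2|\delta|$. As $|\ell|\geq |p|$, this forces $\delta=0$, a contradiction.
\end{proof}

For $1\neq\gamma\in \A$, put $i(\gamma)=\ord_y(\gamma(y)-y)$. If $1\neq\gamma\in \A^\circ$, then $i(\gamma^m)=i(\gamma)$ for all $m\geq 1$. Indeed, if $i(\gamma)=1$, this holds because $1+p^2\OO$ is torsion-free. If $i(\gamma)\geq 2$, the leading coefficient of $\gamma^m(y)-y$ is $m$ times that of $\gamma(y)-y$.

\begin{proposition}\label{prop:groups}
Let $\Gamma\subset \A$ be a closed subgroup, and let $\Gamma^\circ=\Gamma\cap \A^\circ$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The group $\Gamma$ has an open abelian subgroup.
\item[(ii)] There is some $0<c<1$ such that no element of $\Gamma$ of infinite order has a fixed point $t$ with $0<|t|<c$.
\item[(iii)] The function $i$ is constant on $\Gamma^\circ\setminus\{1\}$.
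\item[(iv)] The group $\Gamma^\circ$ is abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and choose an open abelian subgroup $\Gamma'\subset \Gamma^\circ$. If it is trivial, then $\Gamma$ is finite and (ii) is vacuous. Otherwise, fix $1\neq \alpha\in \Gamma'$, and choose $c\leq |p|^2$ such that $\alpha$ has no fixed point with $0<|t|<c$. Let $\gamma\in \Gamma$ be of infinite order, with a fixed point $t$, $|t|<c$. Some power $\beta\neq 1$ of $\gamma$ lies in $\Gamma'$. The fixed points of $\beta$ in $\Delta$ form a finite set, which contains $t$ and is stable under $\alpha$. Thus $t$ is periodic for $\alpha$. By Lemma~\ref{lem:periodicfixed} it is fixed by $\alpha$, so $t=0$. This proves (ii).

Next, assume that (iii) fails, and pick nontrivial $\alpha,\beta\in \Gamma^\circ$ with $i(\alpha)<i(\beta)$. The elements $\gamma_j=\alpha^{j!}\circ\beta\in \Gamma^\circ$ converge to $\beta$, as $\A$ is profinite. They satisfy $i(\gamma_j)=i(\alpha)$, and so they have infinite order. For any $0<r<1$ and all large $j$, Lemma~\ref{lem:zeroes} gives
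\[
\nu_r(\gamma_j(y)-y)=\nu_r(\beta(y)-y)\geq i(\beta)>i(\gamma_j)\ .
\]
Hence $\gamma_j$ has a fixed point with $0<|t|\leq r$, and (ii) fails.

Assume (iii), with constant value $i$. Modulo $y^{i+1}$, the group $\Gamma^\circ$ maps into $\OO^\times$ if $i=1$, and into the additive group $\OO$ if $i\geq 2$. This map is injective by (iii), so (iv) holds. Finally, (iv) trivially implies (i).
\end{proof}

\section{Perfection along a divisor}\label{sec:perfection}

In this section and the next, $Y\subset X$ is a Frobenius divisor for $F$, with neutral locus $U$. Our goal here is to describe the periodic points near $Y$ by power series in one variable. First, only $U$ is relevant.

\begin{lemma}\label{lem:attracting}
A periodic point $P\in X(C)$ with $0<d(P,Y)<1$ specializes to a point of $U$.
\end{lemma}

\begin{proof}
The point $P$ specializes to a closed point of $Y_0$. All its iterates specialize to the same closed point, as $F$ is the identity on the topological space $Y_0$. Write $F^\ast y=uy$ near this point. If $F^n(P)=P$, then
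\[
y(P)=y(P)\prod_{j=0}^{n-1}u(F^j(P))\ .
\]
Since $y(P)\neq 0$, it follows that $|u(P)|=1$.
\end{proof}

For a perfect $\F_q$-algebra $B$, let $W_\OO(B)=\OO\otimes_{W(\F_q)}W(B)$, and let $\varphi$ be its $\OO$-linear automorphism lifting the $q$-Frobenius. Each element has a unique expansion $\sum_{j\geq 0}[b_j]\varpi^j$. Let $\G(B)$ be the group, under composition, of series $h_1y+h_2y^2+\ldots$ over $W_\OO(B)$ with $h_1$ invertible. We let $\varphi$ act on $\G(B)$ through the coefficients. Note that $\G(\F_q)=\A$, and that $W_\OO(k)\subset \OO_C$.

The formal completion of $X$ along $Y_0$ has underlying space $Y_0$, so all its open subsets are stable under $F$. Let $\Spf R$ be an affine open subset whose underlying scheme $\Spec B_0$ lies in $U$, and on which $Y$ is defined by one equation $y$. Then $R$ is complete for the ideal $J=(\varpi,y)$, and $F^\ast:R\to R$ sends $y$ to $uy$ with $u\in R^\times$. Let $B$ be the perfection of $B_0=R/J$, and let
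\[
R_\infty=\bigl(\varinjlim(R\xrightarrow{F^\ast}R\xrightarrow{F^\ast}\cdots)\bigr)^\wedge_J\ .
\]
We map $R$ to $R_\infty$ through the first term. The map $F^\ast$ acts termwise on $R_\infty$.

\begin{proposition}\label{prop:skew}
There is a unique map of $\OO$-algebras $W_\OO(B)\to R_\infty$ lifting the identification $B=R_\infty/J$, and it induces an isomorphism
\[
W_\OO(B)[[y]]\cong R_\infty\ .
\]
There is an element $g\in \G(B)$ such that $F^\ast(f)=\varphi(f)\circ g$ for all $f\in W_\OO(B)[[y]]$.
\end{proposition}

\begin{proof}
The sequence $\varpi,y$ is regular, so $\mathrm{gr}_J R=B_0[\varpi,y]$ is a polynomial ring. On it, $F^\ast$ is the $q$-Frobenius on $B_0$, fixes $\varpi$, and multiplies $y$ by a unit. Moreover $F^\ast(J)R=J$. Passing to the colimit, we get $\mathrm{gr}_J R_\infty=B[\varpi,y]$.

Recall that if a ring $S$ is complete for an ideal $J$ containing $p$, then every map from a perfect ring $B$ to $S/J$ lifts uniquely to a map $W(B)\to S$, cf.~\cite[Chapter II, \S 5]{SerreLocal}. This gives $W(B)\to R_\infty$, which is $W(\F_q)$-linear by uniqueness, and hence extends to $W_\OO(B)$. The induced map $W_\OO(B)[[y]]\to R_\infty$ is an isomorphism on associated graded rings, and so an isomorphism. By uniqueness again, $F^\ast$ restricts to $\varphi$ on $W_\OO(B)$. Now take $g=F^\ast y=uy$.
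\end{proof}

A map of $\F_q$-algebras $\xi:B_0\to \F_{q^n}\subset k$ extends uniquely to $B$. Let $g_\xi\in \G(\F_{q^n})$ be the image of $g$, and define the return map
\[
R_{\xi,n}=\varphi^{n-1}(g_\xi)\circ\ldots\circ\varphi(g_\xi)\circ g_\xi\ .
\]

\begin{corollary}\label{cor:periodic}
Let $t\in C$ with $|t|<1$, and let $\xi$ be a $k$-point of $\Spec B_0$. There is a fixed point $P\in X(C)$ of $F^n$ with reduction $\xi$ and $y(P)=t$ if and only if $\xi$ is defined over $\F_{q^n}$ and $R_{\xi,n}(t)=t$.
\end{corollary}

\begin{proof}
The points of $X(C)$ that specialize into $\Spec B_0$ are the continuous maps of $\OO$-algebras $R\to \OO_C$. A pair $(\xi,t)$ defines a map $\theta_{\xi,t}:W_\OO(B)[[y]]\to \OO_C$, given by $W_\OO(\xi)$ on coefficients and by $y\mapsto t$. By Proposition~\ref{prop:skew},
\[
\theta_{\xi,t}\circ F^\ast=\theta_{\varphi(\xi),g_\xi(t)}\ .
\]
Thus $\theta_{\xi,t}$ is fixed by $F^n$ exactly under the stated conditions, and then its restriction to $R$ is the desired point.

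Conversely, a fixed point $P$ of $F^n$ has a backward orbit of period $n$. This orbit defines a continuous map $\theta:R_\infty\to \OO_C$ that extends $P$ and is fixed by $F^n$. For $b\in B$ we have $\theta([b])^{q^n}=\theta(\varphi^n[b])=\theta([b])$, so $\theta([b])$ is the Teichm\"uller lift of its reduction $\xi(b)$. It follows that $\theta=\theta_{\xi,t}$.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

In this section, we define $\Gamma$ and prove Theorem~\ref{thm:criterion}. We assume that $U$ is nonempty; it is then smooth and irreducible. Let $\G_m(B)$ and $\A_m$ be the quotients of $\G(B)$ and $\A$ obtained by reducing modulo $(\varpi^m,y^{m+1})$.

\begin{proposition}\label{prop:torsor}
In the situation of Proposition~\ref{prop:skew}, the functor on perfect $B$-algebras
\[
B'\mapsto\{h\in \G_m(B')\mid \varphi(h)\circ g=h\}
\]
is represented by a finite \'etale $\A_m$-torsor over $\Spec B$, where $\gamma\in\A_m$ acts by $h\mapsto \gamma\circ h$. These torsors glue to an $\A_m$-torsor $T_m$ over the perfection of $U$, which depends only on $F$ modulo $\varpi^m$.
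\end{proposition}

\begin{proof}
Write $h=\sum_{i,j}[h_{ij}]\varpi^jy^i$, and let $\bar a\in B^\times$ be the reduction of $g'(0)$. We solve for the $h_{ij}$ in lexicographic order. The first equation is $\bar ah_{10}^{q-1}=1$, and each further equation has the form
\[
\bar a^ih_{ij}^q-h_{ij}=c_{ij}\ ,
\]
where $c_{ij}$ is determined by the earlier unknowns. Each step is finite \'etale and surjective. If $h$ and $\tilde h$ are two solutions, then $\tilde h\circ h^{-1}$ is fixed by $\varphi$, so it is a locally constant section of $\A_m$. This gives the first claim.

The ring $R_\infty$ and its subring $W_\OO(B)$ do not depend on $y$, and they are functorial for open immersions. Another equation of $Y$ has the form $\tilde y=e(y)$ with $e\in \G(B)$. The corresponding series $\tilde g$ satisfies $\tilde g\circ e=\varphi(e)\circ g$, so $h\mapsto h\circ e$ identifies the torsor for $\tilde y$ with the torsor for $y$. These identifications satisfy the cocycle condition. Finally, $R_\infty/\varpi^m$, together with $F^\ast$ and the map from $W_\OO(B)$, depends only on $F$ modulo $\varpi^m$.
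\end{proof}

\begin{definition}
Let $T=\varprojlim_m T_m$, and choose a connected component $T^\circ\subset T$. The monodromy group $\Gamma\subset \A$ is the stabilizer of $T^\circ$.
\end{definition}

Perfection does not change the \'etale site, so $\Gamma$ is the image of a homomorphism $\pi_1(U)\to \A$. It is well-defined up to conjugacy. As $U$ is normal, $T^\circ$ remains connected over any nonempty open subset of $U$.

We use Chebotarev's theorem in the following form, \cite[Theorem 7]{SerreZeta}: for a connected finite \'etale Galois cover of a smooth connected $\F_q$-scheme of finite type and positive dimension, every conjugacy class is the Frobenius class of infinitely many closed points.

\begin{lemma}\label{lem:frobenius}
Fix a nonempty $\Spec B_0\subset U$ as in Section~\ref{sec:perfection}. Let $\xi$ be an $\F_{q^n}$-point of $\Spec B_0$, and let $h\in \G(k)$ be a point of $T^\circ$ above $\xi$. Then
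\[
\gamma_{\xi,n,h}=h\circ R_{\xi,n}\circ h^{-1}
\]
is an element of $\Gamma$ of infinite order. These elements are dense in $\Gamma$.
\end{lemma}

\begin{proof}
Iterating the equation $h=\varphi(h)\circ g_\xi$ gives $h=\varphi^n(h)\circ R_{\xi,n}$, that is,
\[
\varphi^n(h)=\gamma_{\xi,n,h}^{-1}\circ h\ .
\]
But $\varphi^n$ is the action of the Frobenius of $\F_{q^n}$ on the fibre of $T^\circ$ over $\xi$. Thus $\gamma_{\xi,n,h}^{-1}$ is a Frobenius element of $\Gamma$, and density follows from Chebotarev's theorem. If $R_{\xi,n}$ had finite order $m$, then by Corollary~\ref{cor:periodic} the map $F^{mn}$ would have infinitely many fixed points, which is excluded in Definition~\ref{def:frobdiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We check that the Tate--Voloch property is equivalent to condition (ii) of Proposition~\ref{prop:groups}. Each $h\in \G(k)$ preserves absolute values on the open unit disc. By Lemma~\ref{lem:attracting} and Corollary~\ref{cor:periodic}, the numbers $d(P,Y)\in(0,1)$ with $P$ periodic are therefore exactly the absolute values of the nonzero fixed points of the elements $\gamma_{\xi,n,h}$, as $\Spec B_0$ runs through a cover of $U$. These elements have infinite order, so (ii) implies the Tate--Voloch property.

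Conversely, suppose that $1\neq\gamma\in \Gamma$ has a fixed point $t$ with $0<r'<|t|\leq r<1$. Then $\nu_r(\gamma(y)-y)>\nu_{r'}(\gamma(y)-y)$. By Lemma~\ref{lem:zeroes} and Lemma~\ref{lem:frobenius}, the same inequality holds for some $\gamma_{\xi,n,h}$. This gives a periodic point with $r'<d(P,Y)\leq r$. Hence if (ii) fails, so does the Tate--Voloch property.
\end{proof}

\begin{remark}
In the second paragraph, $\Spec B_0$ can be taken as small as we like. Thus, when the property fails, it cannot be restored by discarding the points that specialize into a proper closed subset of $Y_0$.
\end{remark}

The criterion can often be checked on two periodic points. If $P\in Y(C)$ is fixed by $F^n$, its normal multiplier is the scalar by which $F^n$ acts on the conormal line of $Y$ at $P$. It is a unit if and only if the reduction $\xi$ of $P$ lies in $U$, and then it is equal to $R_{\xi,n}'(0)$.

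\begin{corollary}\label{cor:twopoints}
Assume that the normal multiplier at one periodic point of $Y$ is a root of unity, and that at another it is a unit which is not a root of unity. Then $(F,Y)$ does not have the Tate--Voloch property.
\end{corollary}

\begin{proof}
Suitable powers of the two corresponding elements $\gamma_{\xi,n,h}$ are nontrivial elements of $\Gamma^\circ$, one with $i\geq 2$ and one with $i=1$. Now use Proposition~\ref{prop:groups} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{example}
Let $K=\Q_p$. For the map $(x^p,y+y^p)$ on $\PP^2$ and the line $L$, the series $g$ has constant coefficients. The torsor $T$ is then trivial over $k$, so $\Gamma$ is procyclic and the Tate--Voloch property holds. On the other hand, for any $m\geq 1$ the map
\[
(x^p,\ y+p^mxy+y^p)
\]
has normal multipliers $1$ and $1+p^m$ at the fixed points $(0,0)$ and $(1,0)$, so the property fails. In particular, there are counterexamples of degree $2$ and $3$.
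\end{example}

\section{Generic endomorphisms}\label{sec:generic}

In this section, we prove Theorem~\ref{thm:generic}. Openness is formal. For density, we show that abelian monodromy forces a linear equation for the quadratic term of $g$ to have a solution, and that a small perturbation destroys this.

Let $F\in \mathcal P$. We use the coordinates $x_i=X_i/X_0$ for $0<i<N$, and $y=X_N/X_0$. Then
\[
u=\frac{G(1,x,y)}{F_0(1,x,y)}\ .
\]
Its reduction $\bar a$ modulo $(\varpi,y)$ is a nonzero polynomial in $\F_q[x]=\F_q[x_1,\ldots,x_{N-1}]$ of degree at most $q-1$. We apply Section~\ref{sec:perfection} with $B_0=\F_q[x][\bar a^{-1}]$. Put $\Lambda=W_\OO(B)$, write $g=ay+by^2+\ldots$, and consider the $\OO$-linear operator
\[
D:\Lambda\to\Lambda\ ,\quad D(v)=av-a^2\varphi(v)\ .
\]

\begin{lemma}\label{lem:split}
Assume that $(F,H)$ has the Tate--Voloch property, and that the normal multiplier at some periodic point of $H$ is a unit which is not a root of unity. Then $b\in D(\Lambda[\frac 1p])$.
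\end{lemma}

\begin{proof}
By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:groups}, $\Gamma^\circ$ is abelian. By assumption, it contains an element $\alpha$ with $\lambda=\alpha'(0)\neq 1$. The group $\Gamma$ acts by substitution on the plane $yK[[y]]/(y^3)$, preserving the line $Ky^2$. The element $\alpha$ has the distinct eigenvalues $\lambda$ and $\lambda^2$. As $\Gamma^\circ$ is abelian, it has exactly two stable lines, namely the eigenlines of $\alpha$. These are $Ky^2$ and a line $Kl$ with $l=y+wy^2$, $w\in K$. Since $\Gamma$ normalizes $\Gamma^\circ$, it preserves $Kl$ as well. Thus
\[
l\circ\gamma\equiv\gamma'(0)\,l \mod y^3
\]
for all $\gamma\in \Gamma$.

Let $\Spec B'$ be the part of $T^\circ$ over $\Spec B$, so $(B')^\Gamma=B$. Let $h=h_1y+\ldots\in \G(B')$ be the universal solution of $\varphi(h)\circ g=h$, and define $v\in W_\OO(B')[\frac 1p]$ by
\[
h_1^{-1}\,(l\circ h)\equiv y+vy^2\mod y^3\ .
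\]
The left side is unchanged modulo $y^3$ if $h$ is replaced by $\gamma\circ h$ with $\gamma\in\Gamma$, so $v\in\Lambda[\frac 1p]$. The series $l\circ h$ is fixed by $f\mapsto\varphi(f)\circ g$, and $\varphi(h_1)a=h_1$. Therefore
\[
g+\varphi(v)g^2\equiv a(y+vy^2)\mod y^3\ .
\]
The coefficient of $y^2$ gives $b=D(v)$.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
Assume that $q\geq 4$. There is a polynomial $\bar\beta\in \F_q[x]$ of degree at most $q-2$ such that no lift of $\bar\beta$ to $\Lambda$ lies in $D(\Lambda[\frac 1p])$.
\end{lemma}

\begin{proof}
Let $Q=\Lambda/D(\Lambda)$, and let $\bar D:B\to B$ be the reduction of $D$. By the snake lemma, $Q[\varpi]$ is a quotient of $\ker\bar D=\{v\in B\mid v=\bar av^q\}$. This has at most $q$ elements, as $B$ is a domain. Hence every finitely generated torsion submodule of $Q$ is cyclic, and the image of the torsion of $Q$ in $Q/\varpi=B/\bar D(B)$ has dimension at most $1$ over $\F_q$.

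Let $V\subset\F_q[x]$ be the space of polynomials of degree at most $q-2$; its dimension is at least $q-1\geq 3$. If the lemma fails, then $V$ maps into the image of the torsion of $Q$, so $V\cap\bar D(B)$ has dimension at least $2$. We show that it has dimension at most $1$.

Let $0\neq\bar\beta=\bar D(v)\in V$, and put $z=\bar av\neq 0$. Then
\begin{equation}\label{eq:z}
z^q=\bar a^{q-2}(z-\bar\beta)\ .
\end{equation}
Thus $z$ is both separable and purely inseparable over $\F_q(x)$, and it is integral over $\F_q[x]$. So $z\in \F_q[x]$. If $\deg z>q-2$, then \eqref{eq:z} gives $(q-1)\deg z=(q-2)\deg\bar a\leq (q-2)(q-1)$, which is absurd. Hence $\deg z\leq q-2$, and \eqref{eq:z} gives
\[
q\deg z\leq (q-2)(\deg\bar a+1)\ .
\]
Let $z_0$ be a polynomial of least degree such that $\bar a^{q-2}$ divides $z_0^q\neq 0$. By unique factorization, $z_0$ divides $z$. As $q\deg z_0\geq(q-2)\deg\bar a$, we get $\deg z-\deg z_0<1$, so $z\in \F_qz_0$. Finally, $\bar\beta=z-z^q\bar a^{2-q}$ depends $\F_q$-linearly on $z$, which proves the claim.
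\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that $(F,H)$ does not have the Tate--Voloch property, so that $\Gamma^\circ$ is not abelian. Choose $m$ such that $p^2$ divides $\varpi^m$ and the image of $\Gamma^\circ$ in $\A_m$ is not abelian. This image is the intersection of the images of $\Gamma$ and $\A^\circ$. By Proposition~\ref{prop:torsor}, it depends up to conjugacy only on $F$ modulo $\varpi^m$. This proves openness.

For density, start with any $F\in\mathcal P$. By Corollary~\ref{cor:periodic}, there is a point of $H$, fixed by some $F^n$, that specializes into $\Spec B_0$. Its normal multiplier is a unit of $W_\OO(\F_{q^n})$. Replacing $G$ by $(1+\epsilon)G$ with $\epsilon\in\varpi\OO$ does not change $F|_H$, and multiplies this multiplier by $(1+\epsilon)^n$. As $W_\OO(\F_{q^n})$ contains only finitely many roots of unity, we can assume, after an arbitrarily small perturbation, that the multiplier is not a root of unity.

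Take $\bar\beta$ as in Lemma~\ref{lem:nonsplit}, and choose a form $\beta(X_0,\ldots,X_{N-1})$ of degree $q-2$ over $\OO$ such that $\beta(1,x)$ lifts $\bar\beta$. For $\epsilon\in\varpi\OO$, let $F_\epsilon\in\mathcal P$ be obtained by replacing $G$ by $G+\epsilon X_N\beta$. Then $F_\epsilon^\ast$ and $F^\ast$ agree on $R/y^2$. They therefore give the same ring $R_\infty/y^2$, with the same identification with $\Lambda[y]/y^2$, and the same normal multipliers. In this ring, $u=a+by$ is replaced by $a+(b+\epsilon\tilde\beta)y$, where $\tilde\beta$ is the image of $\beta(1,x)/F_0(1,x,y)$ in $R_\infty/y=\Lambda$. In particular, $D$ does not depend on $\epsilon$.

The element $\tilde\beta$ lifts $\bar\beta$, so it does not lie in the $K$-vector space $D(\Lambda[\frac 1p])$. Thus $b+\epsilon\tilde\beta$ lies in this space for at most one $\epsilon$. By Lemma~\ref{lem:split}, for all other $\epsilon$ the pair $(F_\epsilon,H)$ does not have the Tate--Voloch property.
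\end{proof}

\section{Rates of approximation}\label{sec:rate}

In this section, we prove Theorem~\ref{thm:rate}, so $\OO=W(\F_q)$ and $q\geq 3$. For $\xi\in k$ of degree $n(\xi)$ over $\F_q$, put
\[
S(\xi)=\sum_{j=0}^{n(\xi)-1}[\xi]^{q^j}\in \OO\ .
\]

\begin{lemma}\label{lem:averages}
For any $M$, the numbers $S(\xi)/n(\xi)$ with $n(\xi)\geq M$ prime to $p$ are dense in $\OO$.
\end{lemma}

\begin{proof}
The equation $\varphi(v)-v=[x]$ defines an $\OO/p^m$-torsor over $\mathbb A^1_{\F_q}$, whose Frobenius element at $\xi$ is $S(\xi)$. Modulo $p$, it is the geometrically irreducible curve $v^q-v=x$. The geometric monodromy group thus surjects onto $\OO/p$, and so it is all of $\OO/p^m$. It follows that the base change of this torsor to the extension of $\F_q$ of degree $p^m$ is a connected Galois cover of $\mathbb A^1_{\F_q}$, with group $\OO/p^m\times\Z/p^m$ and Frobenius elements $(S(\xi),n(\xi))$. By Chebotarev's theorem, every element $(s,1)$ of this group occurs for infinitely many $\xi$.
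\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $\xi\in k$ of degree $n$, the point $[\xi]$ has exact period $n$ under $x\mapsto x^q$, and $F_s^n([\xi],y)=([\xi],y+f_{s,\xi}(y))$. Here $f_{s,\xi}\in\OO_C[y]$ is monic of degree $q^n$, depends continuously on $s$, and satisfies
\[
f_{s,\xi}(y)\equiv(ns+S(\xi))\,y^2\mod y^3\ .
\]
Let $\Omega_M\subset\OO$ be the set of $s$ such that, for some $\xi$ of degree $n\geq M$, the polynomial $f_{s,\xi}$ has a root $t$ with $0<|t|<\min(1,\psi(n))$. This set is open by Lemma~\ref{lem:zeroes}.

Let $s_0=-S(\xi)/n$, where $n=n(\xi)\geq M$ is prime to $p$, and choose $0<r<\min(1,\psi(n))$. Then $\nu_r(f_{s_0,\xi})\geq 3$, so $\nu_r(f_{s,\xi})\geq 3$ for all $s$ close to $s_0$. If $s\neq s_0$, the origin is a zero of $f_{s,\xi}$ of order exactly $2$, and hence $s\in\Omega_M$. Together with Lemma~\ref{lem:averages}, this shows that $\Omega_M$ is dense. By Baire's theorem, $\bigcap_M\Omega_M$ is a dense $G_\delta$ subset of $\OO$. For $s$ in this set, the points $P=([\xi],t)$ have the required properties.
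\end{proof}

In all our counterexamples, the subvariety that is being approached is invariant. This leaves room for a weaker statement, which we cannot decide.

\begin{question}
Let $F$ be an endomorphism of $\PP^N_\OO$ of degree at least $2$, and let $Y\subset\PP^N_\OO$ be a closed subscheme such that $Y_C$ contains no preperiodic subvariety of positive dimension, and only finitely many periodic points. Does $(F,Y)$ have the Tate--Voloch property?
\end{question}

\begin{thebibliography}{99}

\bibitem{Buium} A.~Buium, \emph{An approximation property for Teichm\"uller points}, Math. Res. Lett. \textbf{3} (1996), 453--457.

\bibitem{Katz} N.~M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

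\bibitem{Lubin} J.~Lubin, \emph{Nonarchimedean dynamical systems}, Compositio Math. \textbf{94} (1994), 321--346.

\bibitem{Scanlon} T.~Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Internat. Math. Res. Notices (1999), no.~17, 909--914.

\bibitem{SerreZeta} J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical Algebraic Geometry, Harper \& Row, 1965, 82--92.

\bibitem{SerreLocal} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{TV} J.~Tate and J.~F.~Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no.~12, 589--601.

\bibitem{Xie} J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory \textbf{12} (2018), 1715--1748.

\bibitem{Zsigmondy} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

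\end{thebibliography}

\end{document}
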